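\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Flp}{\mathcal{F}}
\newcommand{\Int}{\mathbf{Z}}
\newcommand{\nint}{\mathbf{N}}
\newcommand{\Real}{\mathbf{R}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cone}{\mathrm{cone}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Facets of Gr\"obner Cones of Monomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Gr\"obner cone of the toric ideal of a monomial curve in
four-space can have any number $r \geq 3$ of facets. The largest number of
facets that occurs for curves with exponents at most $N$ is $\Theta(\log N)$.
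\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many facets a Gr\"obner cone of a codimension three
toric ideal in four variables can have. The number is unbounded, and we find
its exact order of growth in terms of the entries of the defining matrix.

\begin{definition}
Let $A$ be an integer matrix with $n$ columns whose lattice
$\Lat = \ker(A) \cap \Int^n$ satisfies $\Lat \cap \nint^n = \{0\}$, and let
$I_A = \langle x^u - x^v : u - v \in \Lat \rangle$ be its toric ideal. The
{\em Gr\"obner cone} of a monomial initial ideal $J$ of $I_A$ is the closure
of $\{\omega \in \Real^n : in_\omega(I_A) = J\}$. We write $\Phi(N)$ for the
largest number of facets of a Gr\"obner cone of $I_A$, where
$A = [a_1, a_2, a_3, a_4]$ ranges over all matrices with integer entries
$1 \leq a_i \leq N$.
\end{definition}

Interest in these facets goes back to sensitivity analysis in integer
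programming. The interior of a Gr\"obner cone consists of cost vectors
$\omega$ that select the same unique optimum of
$\min\{\omega \cdot u : Au = b, \, u \in \nint^n\}$ for every feasible $b$.
Sturmfels and Thomas \cite[Conjectures 6.1 and 6.2]{ST} conjectured that the
number of facets is at most a function $\varphi(m)$ of the codimension $m$ of
$I_A$, and that $\varphi(3) = 4$. Ho\c{s}ten and Maclagan
\cite[Section 3]{HM} disproved the second conjecture. They found a cone with
five facets for $A = [15, 247, 248, 345]$, and a cone with six facets for a
codimension three ideal in seven variables.

Later examples use many more variables. Ho\c{s}ten, Maclagan and Sturmfels
\cite{HMS} showed that each region cut out by the segments joining the lattice
points of a lattice polygon gives a Gr\"obner cone in codimension three, and
they recorded a region with $15$ edges found by Pfetsch and Ziegler. A footnote
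to Section 5 of \cite{HMS} reports that Tracy Hall had announced polygons whose
regions have arbitrarily many edges. This gives $\varphi(3) = \infty$, so the
failure of the first conjecture should be credited to Hall. These ideals have
one variable for each lattice point of the polygon, however, and so the number
of facets can tend to infinity only if the number of variables does.

With few variables the known results point the other way. B\'ar\'any and Scarf
\cite{BS} obtained the bound four for generic $4 \times 3$ matrices, one row of
which plays the role of the cost. Brower, McDonough and O'Neill
\cite[Remark 6.6]{BMO} obtained the bound six for lattices in $\Int^3$ with
finite cyclic quotient. We know of no earlier family with a fixed number of
variables and unboundedly many facets, and of no earlier determination of a
rate of growth.

In Section 2 we characterize Gr\"obner cones by two conditions that can be
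checked without computing a Gr\"obner basis.

In Section 3 we use this to construct, for each $k \geq 1$, an explicit matrix
$[a_1, a_2, a_3, 1]$ with a Gr\"obner cone that has exactly $k+3$ facets
(Theorem \ref{construction}). Four is the least number of variables in which
an ideal $I_A$ can have codimension three. It follows that for fixed $n > m$
the number of facets is bounded if and only if $m \leq 2$. The construction
uses Fibonacci numbers, as does Rubin's example \cite{Rub} of planar integer
hulls with many vertices.

In Section 4 we prove an upper bound of the same order. The result (Theorem
\ref{growth}) is
$$\tfrac{1}{10} \log_2 N \; \leq \; \Phi(N) \; \leq \; 150 \log_2(3N) + 20.$$
The proof borrows from Hayes and Larman \cite{HL} the idea of grouping lattice
points whose coordinates have bounded ratios.

\section{A Criterion for Gr\"obner Cones}

It is easier to work with the dual of a Gr\"obner cone than with the cone
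itself, and in this section we describe the duals that occur. For
$z \in \Int^n$ we write $z = z^+ - z^-$, where $z^+, z^- \in \nint^n$ have
disjoint supports. Inequalities between vectors are coordinatewise. We write
$y \sqsubseteq z$ if $y^+ \leq z^+$ and $y^- \leq z^-$. The {\em fiber} of
$u \in \nint^n$ is the finite set $\{v \in \nint^n : u - v \in \Lat\}$.

We use the following standard facts \cite[Chapters 1, 2, 4 and 5]{GBCP}. Every
initial ideal of $I_A$ has the same $A$-graded Hilbert function as $I_A$. If
$J = in_\omega(I_A)$ is a monomial ideal, then $x^u$ is standard (that is,
$x^u \notin J$) exactly when $u$ is the unique minimizer of $\omega$ on its
fiber. The reduced Gr\"obner basis consists of binomials $x^{g^+} - x^{g^-}$
with $g \in \Lat$, $x^{g^+} \in J$ and $x^{g^-} \notin J$. These vectors $g$
generate the dual $D$ of the Gr\"obner cone of $J$. The cone $D$ is pointed and
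spans $\Real\Lat$, and its extreme rays correspond to the facets of the
Gr\"obner cone.

\begin{definition}
Let $D$ be a pointed rational polyhedral cone spanning $\Real\Lat$. A
{\em flip} of $D$ is a primitive vector of $\Lat$ that generates an extreme ray
of $D$. Two vectors $p, q \in \Lat$ are {\em coprime} if
$\supp(p^+) \cap \supp(q^+) = \emptyset$. We abbreviate $D \cup (-D)$ to
$\pm D$.
\end{definition}

For the dual of a Gr\"obner cone the flips are the flippable binomials of
\cite{HuT}. Note that
\begin{equation} \label{parts}
z = p - q \text{ with $p, q$ coprime} \quad \Longrightarrow \quad
p \leq z^+ \text{ and } q \leq z^-.
\end{equation}
Indeed, if $p_i > 0$ then $q_i \leq 0$ and so $p_i \leq z_i$, and similarly for
$q$. The next proposition is a reformulation of the description of Gr\"obner
bases as test sets in \cite{ST}.

\begin{proposition} \label{criterion}
A pointed rational polyhedral cone $D$ spanning $\Real\Lat$ is the dual of a
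Gr\"obner cone of $I_A$ if and only if
\begin{enumerate}
\item[(i)] every $z \in \Lat$ is a difference $p - q$ of coprime vectors
$p, q \in D \cap \Lat$, and
\item[(ii)] if $g$ is a flip of $D$, then no nonzero $p \in D \cap \Lat$
satisfies $p \leq g^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $D$ is dual to the Gr\"obner cone of $J$. Given $z \in \Lat$, let
$x^u$ be the common normal form of $x^{z^+}$ and $x^{z^-}$. Then $p = z^+ - u$
and $q = z^- - u$ are sums of Gr\"obner basis vectors, so they lie in $D$. They
are coprime because $p \leq z^+$ and $q \leq z^-$. This proves (i). A positive
multiple of each flip $g$ is a Gr\"obner basis vector, so $x^{g^-}$ is
standard. A vector $p$ as in (ii) would give a point $g^- - p$ of smaller
weight in the fiber of $g^-$, which is impossible.

Now assume (i) and (ii), and let
$J = \langle x^{p^+} : p \in D \cap \Lat, \, p \neq 0 \rangle$. Let $\omega$ be
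positive on $D \setminus \{0\}$, so that $J \subseteq in_\omega(I_A)$. Suppose
that $x^u \notin J$ and that $v$ is in the fiber of $u$. Write $u - v = p - q$
as in (i). By \eqref{parts} we have $p \leq u$, so $p = 0$ and $v - u \in D$.
Hence $u$ is the unique minimizer of $\omega$ on its fiber. Each fiber
therefore contains at most one $u$ with $x^u \notin J$, and comparing Hilbert
functions gives $J = in_\omega(I_A)$. Conversely, suppose that
$in_\omega(I_A) = J$. For each flip $g$ the monomial $x^{g^-}$ is standard by
(ii), so $\omega \cdot g > 0$. Thus $D$ is dual to the Gr\"obner cone of $J$.
\end{proof}

\begin{lemma} \label{flips}
Let $D$ be the dual of a Gr\"obner cone, and let $g \neq g'$ be flips of $D$.
\begin{enumerate}
\item[(a)] If $p \in D \cap \Lat$ is nonzero and $p \leq g^+$, then $p = g$.
\item[(b)] If $y \in \Lat$ and $y \sqsubseteq g$, then $y = 0$ or $y = g$.
\item[(c)] We have $g' - g \notin \pm D$ and $g^+ \not\leq (g')^+$. If $g$ and
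$g'$ are not coprime, then also $g^- \not\leq (g')^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $g - p = p' - q'$ as in (i). Then $q' \leq (p-g)^+ \leq g^-$, so
$q' = 0$ by (ii). Now $g = p + p'$, and since $g$ is primitive and extreme we
get $p = g$.

For (b), write $y = p - q$ as in (i). Then $q \leq y^- \leq g^-$, so $q = 0$,
and (a) applies to $p = y$.

The first claim of (c) holds because $g$ and $g'$ generate different extreme
rays, and the second follows from (a). Suppose that $g^- \leq (g')^-$, so that
$g' - g \leq (g')^+$. Write $g' - g = p - q$ as in (i). Then $p \neq 0$ and
$p \leq (g')^+$, so $p = g'$ by (a). Hence $q = g$, and $g$ and $g'$ are
coprime.
\end{proof}

\section{Gr\"obner Cones with Many Facets}

We now construct the examples. We first define the matrix and a candidate cone
$D$, and then check the two conditions of Proposition \ref{criterion}.

Let $F_j$ be the Fibonacci numbers, with $F_0 = 0$ and $F_1 = 1$, extended
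backwards so that $F_{-1} = 1$ and $F_{-2} = -1$. The vectors
$f_j = (F_{j-1}, F_j)$ satisfy
$$f_{j+1} = f_j + f_{j-1}, \qquad f_{j-2} + f_{j+2} = 3f_j,$$
$$\det(f_j, f_{j+1}) = \det(f_j, f_{j+2}) = (-1)^j.$$
Fix $k \geq 1$, and set
$$K = F_{2k+2}, \qquad M = K+1, \qquad R = K F_{2k+4} + 1.$$
We define $A_k = [a_1, a_2, a_3, a_4]$ by
\begin{align*}
a_1 &= MK(K^2+K+2), & a_2 &= M(K^2+K+2)(RF_{2k} + K), \\
a_3 &= K^3+K^2+2K+1, & a_4 &= 1.
\end{align*}
Let $B = (b_1, b_2, b_3, b_4) : \Int^3 \to \Int^4$ be the linear map whose
coordinates at $(\alpha, \beta, s)$ are
\begin{align*}
b_1 &= R(F_{2k}\alpha - F_{2k-1}\beta) + s, &
b_2 &= F_{2k+1}\beta - F_{2k+2}\alpha, \\
b_3 &= M\big(K(\alpha+2\beta) - s\big) + \beta, &
b_4 &= M\big(s - K(\alpha+\beta)\big) + \beta.
\end{align*}
We write $[j;s]$ for the vector $(f_j, s) \in \Int^3$, and we put
$h = (0,0,1)$ and $e = [0;K]$. Checking the cases $j = 0, 1$ and using the
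recurrence, we find that the coordinates of $B[j;s]$ are
\begin{equation} \label{values}
\begin{aligned}
b_1 &= (-1)^j R F_{2k-j} + s, & \quad b_2 &= (-1)^{j+1} F_{2k+2-j}, \\
b_3 &= M(KF_{j+2} - s) + F_j, & \quad b_4 &= M(s - KF_{j+1}) + F_j.
\end{aligned}
\end{equation}

\begin{lemma} \label{lattice}
The map $B$ is an isomorphism from $\Int^3$ onto
$\Lat = \ker(A_k) \cap \Int^4$.
\end{lemma}

\begin{proof}
Let $u = [2k+2; KF_{2k+4}]$. The vectors $h$, $e$ and $u$ are linearly
independent, and
$$Bh = (1, 0, -M, M), \qquad Be = (RF_{2k} + K, -K, 0, 0),$$
$$Bu = (-1, 0, K, MK^2 + K).$$
Since $a_1 = M(a_3 - 1)$ and $a_3 = MK^2 + K + M$, all three images lie in
$\ker(A_k)$. The vectors $[2k+1;0]$, $u$ and $h$ form a basis of $\Int^3$, on
which $b_2$ takes the values $1, 0, 0$. So the determinant of $(b_1, b_2, b_3)$
is $\pm(M - K) = \pm 1$. Hence $B\Int^3$ is a saturated sublattice of $\Int^4$
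of rank three, and it must equal $\Lat$.
\end{proof}

From now on we identify $\Int^3$ with $\Lat$. In particular, two vectors of
$\Int^3$ are coprime when no $b_i$ is positive on both. Set
$$w = [1; K-1], \qquad g_l = [2l; -1] \ \ (0 \leq l < k), \qquad
g_k = [2k; 0],$$
and let $D = \cone(h, w, g_0, \ldots, g_k)$.

\begin{lemma} \label{convex}
The cone $D$ is pointed, and its flips are the $k+3$ vectors
$h, w, g_0, \ldots, g_k$. It contains $[j;s]$ whenever $j$ is odd,
$0 < j < 2k$ and $s \geq KF_{j+1} - 1$.
\end{lemma}

\begin{proof}
The vectors $f_0, f_2, \ldots, f_{2k}, f_1$ are in counterclockwise order, and
they subdivide the quadrant $\cone(f_0, f_1)$. Let $\psi$ be the function on
the quadrant that is linear on each piece and whose graph contains
$g_0, \ldots, g_k, w$. For $0 < l < k$ the vector $g_{l-1} + g_{l+1} - 3g_l$
equals $h$ or $2h$. Moreover
$$F_{2k-1}\, g_{k-1} + w - F_{2k-3}\, g_k = (K - 1 - F_{2k-1})\,h
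= (2F_{2k} - 1)\,h.$$
So $\psi$ is strictly convex across each interior ray of the subdivision, and
$D$ is its epigraph. As the listed vectors are primitive, this proves the first
statement.

For odd $j$ with $0 < j < 2k$ we have $\det(f_{2k}, f_j) = F_{2k-j} > 0$, so
$f_j = \xi f_1 + \zeta f_{2k}$ with $\xi, \zeta \geq 0$. The second coordinate
gives $\xi \leq F_j \leq F_{j+1}$. The vector $\xi w + \zeta g_k \in D$ lies
over $f_j$ at height $\xi(K-1) \leq KF_{j+1} - 1$, and the second statement
follows because $h \in D$.
\end{proof}

To verify condition (i) we move a pair of coprime vectors around $D$ until its
two entries have changed places.

\begin{lemma} \label{walk}
Let $(U_0, V_0), \ldots, (U_t, V_t)$ be pairs of coprime vectors in
$D \cap \Int^3$ with $(U_t, V_t) = (V_0, U_0)$. Suppose that each pair arises
from the previous one by changing one entry, and that the three vectors
involved in each step form a basis of $\Int^3$. Then $D$ satisfies condition
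{\rm (i)}.
\end{lemma}

\begin{proof}
Let $z \in \Int^3$ and $\delta_i = \det(U_i, V_i, z)$. Since
$\delta_t = -\delta_0$, there is an $i$ with $\delta_i \delta_{i+1} \leq 0$. By
symmetry we may assume that this step is from $(U, V)$ to $(U', V)$. Write
$z = aU + bU' + cV$ with $a, b, c \in \Int$. Then
$\delta_i = b \det(U, V, U')$ and $\delta_{i+1} = -a \det(U, V, U')$, so
$ab \geq 0$. Condition (i) holds for $z$ if and only if it holds for $-z$, so we
may assume that $a, b \geq 0$. If $c \geq 0$ we take $p = z$ and $q = 0$.
Otherwise we take $p = aU + bU'$ and $q = -cV$. These are coprime because $U$
and $U'$ are both coprime to $V$.
\end{proof}

\begin{proposition} \label{condone}
The cone $D$ satisfies condition {\rm (i)}.
\end{proposition}

\begin{proof}
For $0 \leq j \leq 2k$ we have $F_j < M$, so \eqref{values} gives the following
signs at $[j;s]$:
\begin{equation} \label{signs}
\begin{aligned}
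b_1 &\leq 0 \ \text{ if $j$ is odd and } s \leq R, & \qquad
b_2 &< 0 \ \text{ if $j$ is even}, \\
b_3 &< 0 \ \text{ if } s > KF_{j+2}, & \qquad
b_4 &< 0 \ \text{ if } s < KF_{j+1}.
\end{aligned}
\end{equation}
Put $r_j = [j; KF_{j+1} - 1]$ and $t_j = [j; KF_{j+2} + 1]$. To {\em raise} or
{\em lower} a vector means to add or subtract $h$ repeatedly, one step at a
time. We construct a sequence of pairs $(U, V)$ as in Lemma \ref{walk},
starting from $(g_k, h)$.

\smallskip
{\em Stage 1.} Keep $V = h$, and let $U$ run through
$g_k, r_{2k-1}, r_{2k-3}, \ldots, r_1$. Only $b_1$ and $b_4$ are positive on
$h$. Neither is positive on $U$, by \eqref{signs} and because $b_1(g_k) = 0$.

\smallskip
{\em Stage 2.} Replace $V = h$ by $e$, and then raise $U$ from $r_1$ to $t_1$.
Only $b_1$ is positive on $e$, and $b_1(U) \leq 0$. Next lower $V$ from $e$ to
$g_0$. Here $b_1, b_3 \leq 0$ on $U = t_1$, and $b_2, b_4 \leq 0$ on $V$. We
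have reached $(t_1, g_0)$.

\smallskip
{\em Stage 3.} For $l = 0, \ldots, k-1$ in turn, proceed as follows from
$(t_{2l+1}, g_l)$. Replace $V = g_l$ by $V + U - h = r_{2l+2}$, and then lower
$V$ to $g_{l+1}$. If $l + 1 < k$, raise $U$ from $t_{2l+1}$ to
$[2l+1; KF_{2l+5} + 1]$, and then replace $U$ by $U + V + h = t_{2l+3}$.
Throughout this stage $U$ has the form $[j;s]$ with $j$ odd and
$KF_{j+2} < s \leq R$, while $V$ has the form $[j;s]$ with $j$ even and
$s < KF_{j+1}$. So $b_1, b_3 \leq 0$ on $U$ and $b_2, b_4 \leq 0$ on $V$. We
have reached $(t_{2k-1}, g_k)$.

\smallskip
{\em Stage 4.} Replace $U$ by $h$. This gives the coprime pair $(h, g_k)$.

\smallskip
Every vector used is $h$, or is $g_l$ plus a nonnegative multiple of $h$, or is
covered by the second statement of Lemma \ref{convex}. So all of them lie in
$D$. In each step the three vectors involved generate a lattice that contains
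$h$ and two vectors $[i;s]$ and $[j;s']$ with $|i - j| \in \{1, 2\}$. Since
$\det(f_i, f_j) = \pm 1$, this lattice is $\Int^3$. The result now follows from
Lemma \ref{walk}.
\end{proof}

\begin{proposition} \label{condtwo}
The cone $D$ satisfies condition {\rm (ii)}.
\end{proposition}

\begin{proof}
Let $v = (\alpha, \beta, s)$ be a nonzero lattice point of $D$, so that
$\alpha, \beta \geq 0$, and write $b_i$ for $b_i(v)$. Note that
$b_3 + b_4 = (MK+2)\beta$. If $\beta = 0$, then $b_1 = RF_{2k}\alpha + s$ and
$b_3 = -b_4 = M(K\alpha - s)$.

Suppose that $Bv \leq (Bh)^- = (0, 0, M, 0)$. Then $b_3 + b_4 \leq M$, so
$\beta = 0$ and $s \geq K\alpha - 1$. Now $b_1 \leq 0$ forces $\alpha = 0$ and
$s \leq 0$, which is impossible for a nonzero point of $D$.

Suppose that $Bv \leq (Bw)^- = (RF_{2k-1} - K + 1, 0, 0, M-1)$. Again
$\beta = 0$, and the last two coordinates force $s = K\alpha$. So
$\alpha \geq 1$ and $b_1 \geq RF_{2k} + K$, which is too large.

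Finally suppose that $Bv \leq (Bg_l)^-$ with $0 \leq l \leq k$. By
\eqref{values} this implies
$$b_1 \leq 0, \qquad b_2 \leq F_{2k+2-2l}, \qquad b_3 \leq 0, \qquad
b_4 \leq M(KF_{2l+1} + 1).$$
If $\beta = 0$, then $b_3 \leq 0$ gives $s \geq K\alpha$, and hence $b_1 > 0$.
So $\beta \geq 1$. Now $b_3 \leq 0$ gives $s \geq K(\alpha + 2\beta) + 1$, so
$b_4 > M(K\beta + 1)$, and therefore $\beta < F_{2l+1}$. Write
$(\alpha, \beta) = a f_{2l} + b f_{2l+1}$ with $a, b \in \Int$. Then
\begin{align*}
\beta &= aF_{2l} + bF_{2l+1}, \\
b_1 &= R(aF_{2k-2l} - bF_{2k-2l-1}) + s, \\
b_2 &= -aF_{2k+2-2l} + bF_{2k+1-2l}.
\end{align*}
If $b \leq 0$, then $\beta \geq 1$ gives $a \geq 1$, and so $b_1 \geq s > 0$.
If $b \geq 1$, then $\beta < F_{2l+1}$ gives $a \leq -1$, and so
$b_2 > F_{2k+2-2l}$. Both cases are contradictory.
\end{proof}

\begin{theorem} \label{construction}
For every $k \geq 1$, the codimension three toric ideal $I_{A_k}$ in four
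variables has a Gr\"obner cone with exactly $k+3$ facets. The entries of $A_k$
are at most $2^{10k+2}$.
\end{theorem}

\begin{proof}
By Propositions \ref{criterion}, \ref{condone} and \ref{condtwo}, the cone $D$
is dual to a Gr\"obner cone, and by Lemma \ref{convex} it has $k+3$ extreme
rays. The largest entry of $A_k$ is $a_2$. Since $K \geq 3$, $F_{2k} \leq K/2$
and $F_{2k+4} \leq 3K - 1$, we have $M \leq \frac{4}{3}K$,
$K^2 + K + 2 \leq \frac{14}{9}K^2$ and $RF_{2k} + K \leq \frac{3}{2}K^3$. Hence
$a_2 \leq 4K^6$, and $K \leq 3^k$ gives the stated bound.
\end{proof}

The Gr\"obner cones for $A = [1,1,1,1]$ have three facets, so every number
$r \geq 3$ of facets occurs.

\begin{example}
For $k = 2$ we get $A_2 = [5328, 342990, 593, 1]$. The five facets come from
the binomials
$$x_1x_4^9 - x_3^9, \qquad x_2^5x_3^{82} - x_1^{331}x_4^8, \qquad
x_1^{506}x_3^{81} - x_2^8x_4^{81},$$
$$x_1^{168}x_3^{226} - x_2^3x_4^{152}, \qquad x_3^{579} - x_2x_4^{357},$$
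which correspond to $h, w, g_0, g_1, g_2$. For every $k$ the last entry of
$A_k$ is $1$. So the curve is smooth and $I_{A_k}$ is a complete intersection,
and the integer programs are knapsack problems with three kinds of items and a
slack variable.
\end{example}

\begin{cor} \label{allrange}
Fix $n > m \geq 1$. The number of facets of the Gr\"obner cones of the ideals
$I_A$ of codimension $m$ in $n$ variables is bounded if and only if $m \leq 2$.
It is also unbounded for the homogeneous ideals of monomial curves in
$\mathbf{P}^4$.
\end{cor}

\begin{proof}
A pointed cone of dimension $m \leq 2$ has $m$ extreme rays. For $m \geq 3$,
append $m-3$ entries equal to $1$ to $A_k$. If the new variables $x_i$ have
large weight, the reduced Gr\"obner basis gains just the binomials $x_i - x_4$,
and the cone has $k + m$ facets. A direct sum with an identity matrix then
raises the number of variables to $n$ without changing the generators of the
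ideal.

For the last claim, note that the interior of the cone in Theorem
\ref{construction} is invariant under adding multiples of $A_k$, so it contains
positive vectors. By the prime number theorem it contains a vector
$(m_1, \ldots, m_4)$ of distinct primes larger than the entries of $A_k$. Let
$B' = (m_1b_1, \ldots, m_4b_4, -\sum_i m_ib_i)$. The maximal minors of the
first four rows of $B'$ are $\pm a_i \prod_{j \neq i} m_j$, and these have no
common factor. So $B'\Int^3$ is a saturated lattice of rank three in $\Int^5$
whose elements have coordinate sum zero, and it defines a monomial curve in
$\mathbf{P}^4$. The fifth coordinate is negative on $D \setminus \{0\}$, so
condition (i) still holds for $D$. Condition (ii) is inherited from the first
four coordinates.
\end{proof}

\section{The Growth of the Number of Facets}

In this section we show that the examples above have the largest possible
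number of facets up to a constant factor. Let $A = [a_1, a_2, a_3, a_4]$ have
positive entries, and let $D$ be the dual of any Gr\"obner cone of $I_A$.
Subscripts on vectors now denote coordinates in $\Int^4$. We first reduce to a
single sign pattern.

\begin{lemma} \label{few}
All but at most eight flips of $D$ have two positive and two negative
coordinates.
\end{lemma}

\begin{proof}
Every flip has a positive and a negative coordinate. By Lemma \ref{flips}(c),
for each $i$ there is at most one flip with $\supp(g^+) = \{i\}$. Two flips with
$\supp(g^-) = \{i\}$ and $|\supp(g^+)| \geq 2$ would not be coprime and would
have comparable negative parts. So for each $i$ there is at most one flip of
this kind as well.
\end{proof}

The remaining six sign patterns differ by permutations of the variables. Let
$\Flp$ be the set of flips with pattern $(+,-,+,-)$. If $g \neq g'$ are in
$\Flp$, then Lemma \ref{flips}(c) shows that $d = g' - g$ satisfies
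$d_1d_3 < 0$ and $d_2d_4 < 0$.

\begin{lemma} \label{split}
Let $g \neq g'$ be in $\Flp$, and let $d = g' - g$. If $y \in \Lat$ satisfies
$y \sqsubseteq d$ and $y \notin \pm D$, then $y = p - q$ for some
$p, q \in D \cap \Lat$ with
$$\supp(p^+) = \supp(d^+), \quad \supp(q^+) = \supp(d^-), \quad
p \sqsubseteq y, \quad -q \sqsubseteq y.$$
\end{lemma}

\begin{proof}
Write $y = p - q$ as in (i). Then $p$ and $q$ are nonzero, and
$p \leq y^+ \leq d^+$. We have $\supp(d^+) = \{i, j\}$ with $i \in \{1,3\}$ and
$j \in \{2,4\}$, where $d_i < g'_i$ and $d_j < -g_j$. If $p_i \leq 0$, then
$p \leq g^-$, contrary to (ii). If $p_j \leq 0$, then $p \leq (g')^+$ and
$p \neq g'$, contrary to Lemma \ref{flips}(a). So $\supp(p^+) = \supp(d^+)$,
and by symmetry $\supp(q^+) = \supp(d^-)$. In each coordinate, one of $p$ and
$-q$ is therefore known to lie between $0$ and $y$. As their sum is $y$, so does
the other.
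\end{proof}

\begin{lemma} \label{chain}
After interchanging the second and fourth variables if necessary, $\Flp$ can be
ordered so that $|g_1|$ and $|g_2|$ strictly decrease while $|g_3|$ and $|g_4|$
strictly increase.
\end{lemma}

\begin{proof}
Fix $g \in \Flp$, and choose $\omega$ that vanishes on $g$ and is positive on
all points of $D$ off the ray of $g$. The ratios $\rho_i = \omega_i / a_i$ are
not all equal, because $\omega$ does not vanish on $\Lat$. Let $S$ index two
smallest of them. If $z \in \Lat$ and $\supp(z^+) = S$, then
$\omega \cdot z = \sum_i \rho_i a_i z_i \leq 0$, since $\sum_i a_iz_i = 0$. The
inequality is strict if $z$ has no zero coordinate. Taking $z = \pm g$ shows
that $S$ is neither $\{1,3\}$ nor $\{2,4\}$. It follows that no
$z \in D \cap \Lat$ has $\supp(z^+) = S$, as such a $z$ would lie on the ray of
$g$.

After the permitted interchange, $S$ is $\{1,2\}$ or $\{3,4\}$. By Lemma
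\ref{split} with $y = d$, no difference $d$ of two elements of $\Flp$ has sign
pattern $\pm(-,-,+,+)$. So every such difference has pattern $\pm(-,+,+,-)$,
and ordering $\Flp$ by decreasing $g_1$ proves the lemma.
\end{proof}

We write $\prec$ for this order. We call two elements of $\Flp$ {\em close} if
in each coordinate the ratio of their entries lies between $4/5$ and $5/4$. The
next two lemmas will show that no element of $\Flp$ lies between two close
ones.

\begin{lemma} \label{between}
Let $g \prec g''$ be close. If $z \in \Lat$ and $z - g \sqsubseteq g'' - g$,
then $z \in \pm D$.
\end{lemma}

\begin{proof}
Suppose not. Then $z = p - q$ as in (i) with $p$ and $q$ nonzero, and
\eqref{parts} gives
$$p \leq (g_1, 0, g''_3, 0), \qquad q \leq (0, |g_2|, 0, |g''_4|).$$
Lemma \ref{flips}(a), applied to $g$ and to $g''$, shows that $p_3 \geq g_3$
and $p_1 \geq g''_1$. Condition (ii), applied to $g$ and to $g''$, shows that
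$q_4 > |g_4|$ and $q_2 > |g''_2| \geq \frac{4}{5}|g_2|$. Since $q = p - z$, we
also get
$$q_1 \geq g''_1 - g_1 \geq -\tfrac{1}{4}g_1, \qquad
q_3 \geq g_3 - g''_3 \geq -\tfrac{1}{4}g_3.$$
Put $\Delta = a_1g_1 + a_3g_3 = a_2|g_2| + a_4|g_4|$. Then
$Aq > \frac{4}{5}\Delta - \frac{1}{4}\Delta > 0$, which contradicts
$q \in \Lat$.
\end{proof}

\begin{lemma} \label{common}
Let $g \prec g' \prec g''$, and suppose that $g$ and $g''$ are close. Put
$d = g' - g$ and $d' = g'' - g'$. Then some $y \in \Lat$ with $y \notin \pm D$
satisfies both $y \sqsubseteq d$ and $y \sqsubseteq d'$.
\end{lemma}

\begin{proof}
Three extreme rays of a pointed three-dimensional cone are linearly
independent, so $d$ and $d'$ span a plane $H$. Call $v \in \Lat$ {\em small} if
$v \sqsubseteq d$ or $v \sqsubseteq d'$. A small vector satisfies
$|v_i| \leq |g'_i|/4$ for all $i$. We claim that all small vectors lie in $H$.
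Otherwise $g'/2$ is a real combination of three small vectors. Rounding the
coefficients to nearest integers gives $z \in \Lat$ with
$|z_i - g'_i/2| \leq \frac{3}{8}|g'_i|$ for all $i$. Then $z \sqsubseteq g'$ and
$z \neq 0, g'$, which contradicts Lemma \ref{flips}(b).

Let $\sigma$ be the intersection of $H$ with the closed orthant containing $d$
and $d'$, and consider the Hilbert basis of $\sigma \cap \Lat$. Every small
element $v$ of this Hilbert basis lies in $\pm D$. For otherwise Lemma
\ref{split} would write $v$ as a sum of two nonzero small vectors, and these
would lie in $\sigma$ by the claim.

Consecutive elements of the Hilbert basis of a pointed two-dimensional cone
form a lattice basis \cite[Section 1.6]{Oda}. So $d = au + bv$ with
$a, b \in \nint$, for some consecutive elements $u$ and $v$. Each of these that
has a positive coefficient is small, and so lies in $\pm D$. Since
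$d \notin \pm D$, both coefficients are positive, and we may assume that
$u \in D$ and $v \in -D$. The same argument applies to $d'$. A linear function
that is positive on $D \setminus \{0\}$ changes sign at most once along the
Hilbert basis, so $d$ and $d'$ give the same pair $u, v$.

We have thus found a basis $u, v \in \sigma$ of $H \cap \Lat$ such that
$u \in D$, $v \in -D$, and $d, d'$ lie in the relative interior of
$\cone(u,v)$. For any basis with these properties, $u + v \sqsubseteq d$ and
$u + v \sqsubseteq d'$. If $u + v \in D$, then $\cone(u, u+v) \subseteq D$
contains neither $d$ nor $d'$, so the basis $u+v, v$ has the same properties.
Similarly, if $u + v \in -D$ we may pass to the basis $u, u+v$. Each such step
increases the $1$-norm of $u + v$, which is bounded by that of $d$. So we
eventually reach a basis with $u + v \notin \pm D$, and we take $y = u + v$.
\end{proof}

\begin{proposition} \label{gap}
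If $g \prec g' \prec g''$ are in $\Flp$, then $g$ and $g''$ are not close.
\end{proposition}

\begin{proof}
Suppose they are, and let $y$ be as in Lemma \ref{common}. By Lemma
\ref{between}, both $g' + y$ and $g' - y$ lie in $\pm D$. If $g' + y \in -D$
then $y \in -D$, and if $g' - y \in -D$ then $y \in D$. So both vectors lie in
$D$. Their sum $2g'$ is on an extreme ray, so $y$ is a multiple of $g'$. This
again contradicts $y \notin \pm D$.
\end{proof}

\begin{theorem} \label{growth}
For every $N \geq 1$,
$$\tfrac{1}{10} \log_2 N \; \leq \; \Phi(N) \; \leq \; 150 \log_2(3N) + 20.$$
\end{theorem}

\begin{proof}
For $N < 2^{12}$ the lower bound holds because $\Phi(N) \geq 3$. For larger $N$
we apply Theorem \ref{construction} with
$k = \lfloor (\log_2 N - 2)/10 \rfloor$.

Now let $A$ have entries at most $N$. We first bound the entries of a flip $g$,
as in \cite[Theorem 4.7]{GBCP}. The intersection of $\ker(A)$ with a closed
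orthant containing $g$ is generated by circuits of $A$, and their entries are
at most $N$ in absolute value. By Carath\'eodory's theorem, $g$ is a nonnegative
combination of at most three of these. No coefficient exceeds $1$, by Lemma
\ref{flips}(b). Hence $|g_i| \leq 3N$ for all $i$.

For $g \in \Flp$ the quantity $\pi(g) = |g_3g_4| / |g_1g_2|$ therefore lies
between $(3N)^{-2}$ and $(3N)^2$. By Lemma \ref{chain} and Proposition
\ref{gap}, it increases by a factor of more than $5/4$ whenever we move two
steps along $\Flp$. So
$$|\Flp| \; \leq \; 2 + \frac{8 \log_2(3N)}{\log_2(5/4)} \; \leq \;
2 + 25 \log_2(3N).$$
Summing over the six sign patterns and adding the eight flips of Lemma
\ref{few} gives the upper bound.
\end{proof}

\begin{remark}
We have not tried to optimize the constants in Theorem \ref{growth}. The proof
of the upper bound uses four variables in an essential way, in Lemmas
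\ref{chain} and \ref{between}. For $n \geq 5$ and $3 \leq m < n$, the first
construction in Corollary \ref{allrange} still gives a number of facets of order
$\log N$ with entries at most $N$. We do not know the true order of growth in
those cases.
\end{remark}

\end{document}
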